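\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{lem}{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\U}{\mathcal U}
\begin{document}
\title{Haglund's conjecture for Macdonald polynomials\\ with one row and two columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a positive expansion, on the alphabets $(q-t)/(1-q)$ and $(q^2-t)/(1-q)$, for the Macdonald polynomial of any partition contained in the union of a row and two columns. For these partitions it proves Haglund's conjecture at every $t=q^k$, with unimodality, and the falling factorial conjecture of Alexandersson, Haglund and Wang. We also prove Haglund's conjecture for two-row partitions at $t=q^2$. The general conjecture is not settled.
\end{abstract}

\section{Introduction}

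A positivity property of symmetric functions often becomes visible once the right alphabet has been chosen. Lassalle \cite{La} used the alphabet $(1-t)/(1-q)$ to expand the Macdonald polynomial of a row, and found polynomials with positive integer coefficients along the way. At $t=q^k$ this alphabet is $1+q+\cdots+q^{k-1}$, and the polynomial of a row is Schur positive by the Cauchy formula.

We consider the same question for the integral Macdonald polynomial $J_\mu(q,t)$ of a general partition $\mu$. Haglund conjectured (see \cite{AHW}) that for every integer $k\ge1$ the Schur coefficients of
\[\frac{J_\mu(q,q^k)}{(1-q)^{|\mu|}}\]
are polynomials in $q$ with nonnegative integer coefficients.

This is still open \cite{BDHT,HKOY}. Yoo \cite{Y1,Y2} proved it for one row, for two columns, and in several cases involving hooks. Bhattacharya \cite{B} proved it for the coefficient of $s_\la$ when one of the Kostka numbers $K_{\mu\la}$, $K_{\mu'\la'}$ equals $1$. For $k=2$, He \cite{He} obtained numerical Schur positivity when $q$ is an odd prime power. Haglund, Kim, Oh and Yoo \cite{HKOY} recently proved a companion statement at $t=q^{-k}$, for hooks and for two columns.

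We prove the conjecture for \emph{every partition with $\mu_2\le2$, every Schur coefficient and every $k$}. Such a partition has the form $(m,2^r,1^s)$ with $m,r,s$ arbitrary. This family contains all hooks and all two-column partitions, and no condition is put on Kostka numbers. We also show that the coefficients are symmetric and unimodal.

The proof rests on a formula valid for independent $q$ and $t$. It says that adding a first row to a two-column Schur function is a positive operation, provided the result is written on two shifted alphabets. Its limit at $q=1$ proves, for the same partitions, a conjecture of Alexandersson, Haglund and Wang \cite{AHW} on Jack polynomials. A different argument handles all two-row partitions when $k=2$.

These results fall short of the full conjecture. We show at the end that the positivity on which our induction depends fails for three columns.

Here is the plan of the paper. Sections 2 and 3 contain the notations and the $\la$-ring identities that we need. Section 4 states the main result. Section 5 writes the addition of a row as a determinant, and Section 6 evaluates it. Section 7 deduces positivity and unimodality. Section 8 deals with Jack polynomials, Section 9 with two rows, and Section 10 with the obstruction in three columns.

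\section{Notations}

We follow \cite{Ma}. The conjugate of a partition $\mu$ is $\mu'$, its weight is $|\mu|$, and $n(\mu)=\sum_i(i-1)\mu_i$. If $\rho_1\le m$, we write $(m,\rho)$ for the partition $(m,\rho_1,\rho_2,\ldots)$. We put
\[[n]=\frac{1-q^n}{1-q},\qquad [n]!=[1][2]\cdots[n],\qquad (a;q)_n=\prod_{i=0}^{n-1}(1-aq^i).\]

The functions $e_n$, $h_n$, $s_\la$ are taken on an infinite alphabet $X$, unless another argument is shown. We have $e_n=0$ for $n<0$. The coefficient of $s_\la$ in $f$ is denoted by $\langle f,s_\la\rangle$.

Let $P_\mu$ and $Q_\mu$ be the dual bases of Macdonald polynomials. The integral form is $J_\mu=c_\mu P_\mu=c'_\mu Q_\mu$, with
\[c_\mu=\prod_{s\in\mu}(1-q^{a(s)}t^{l(s)+1}),\qquad c'_\mu=\prod_{s\in\mu}(1-q^{a(s)+1}t^{l(s)}),\]
where $a(s)$ and $l(s)$ are the arm and the leg of the cell $s$. Only Schur functions $s_\la$ with $\la\le\mu$ in dominance order occur in $J_\mu$. In particular they satisfy $\la_1\le\mu_1$.

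For $d\ge0$, let $\U_d$ be the set of linear combinations, with coefficients in $\mathbf N$, of the polynomials $q^i[d+1-2i]$, $0\le i\le d/2$. These are the polynomials with coefficients in $\mathbf N$ which are symmetric about $d/2$ and unimodal. The Clebsch--Gordan rule gives $\U_d\,\U_e\subset\U_{d+e}$.

\section{$\la$-rings}

\subsection{Three alphabets}

We identify $X$ with the sum of its elements. These elements, as well as $q$ and $t$, have rank 1. Thus $h_n[qX]=q^nh_n$, and $h_n[A+B]=\sum_ih_{n-i}[A]\,h_i[B]$. We define
\[Y_i=\frac{q^i-t}{1-q}\,X\quad(i=0,1,2),\qquad g_n=h_n[Y_0].\]
One has $g_n=Q_{(n)}$. The Cauchy formula reads
\begin{equation}\label{cauchy}
h_n[Y_i]=\sum_{|\eta|=n}s_\eta\left[\frac{q^i-t}{1-q}\right]s_\eta .
\end{equation}

\begin{lem}\label{shift}
For all integers $n$ and $u,a,N\ge0$ we have
\begin{align}
(1-q^ut^{n-u})\,g_u&=\sum_{i=0}^u(1-t^{n-i})\,h_{u-i}\,h_i[Y_1],\label{s1}\\
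(t^a-q^{a+N})\,h_N[Y_1]&=\sum_{b=0}^N(t^aq^b-q^at^b)\,h_b\,h_{N-b}[Y_2].\label{s2}
\end{align}
\end{lem}
\begin{proof}
For $i=0,1$ we have
\[Y_i=q^iX+Y_{i+1},\qquad qY_i=tX+Y_{i+1}.\]
With $i=0$, the first relation expands $g_u$ and the second expands $q^ug_u$. This gives (\ref{s1}). With $i=1$ they expand $h_N[Y_1]$ and $q^Nh_N[Y_1]$, which gives (\ref{s2}).
\end{proof}

\subsection{Formulas for hooks}

\begin{lem}\label{hooks}
(i) Let $j\ge1$ and $N\ne0$. Then
\[\sum_{v=0}^{j-1}(-1)^vh_ve_{N-v}=\begin{cases}(-1)^{j-1}s_{(j,1^{N-j})}&\text{if }N\ge j,\\0&\text{if }N<j.\end{cases}\]

(ii) For $0\le a<b$ and $d\ge0$ we have
\[s_{(a+1,1^d)}\,h_b-s_{(b+1,1^d)}\,h_a=s_{(b,a+1,1^d)}.\]

(iii) For $p\ge r\ge1$ we have
\[s_{(j,1^p)}\,e_r-s_{(j,1^{r-1})}\,e_{p+1}=\begin{cases}s_{(j,2^r,1^{p-r})}&\text{if }j\ge2,\\0&\text{if }j=1.\end{cases}\]
\end{lem}
\begin{proof}
For $0<v<N$ the Pieri rule gives $h_ve_{N-v}=s_{(v,1^{N-v})}+s_{(v+1,1^{N-v-1})}$. So the sum in (i) telescopes when $N\ge j$. When $N<j$ it is the complete sum $\sum_v(-1)^vh_ve_{N-v}$, which vanishes.

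For $c,d\ge1$ and $f\ge0$ the Pieri rule also gives
\begin{equation}\label{pieri}
s_{(c,1^d)}\,h_f=\sum_{\beta=1}^{\min(c,f+1)}s_{(c+f+1-\beta,\,\beta,\,1^{d-1})}+\sum_{\beta=1}^{\min(c,f)}s_{(c+f-\beta,\,\beta,\,1^d)}.
\end{equation}
For $d=0$, (ii) is the Jacobi--Trudi formula. For $d\ge1$ we apply (\ref{pieri}) to both products. The upper limits of the two sums are $(a+1,a+1)$ for the first product and $(a+1,a)$ for the second. Only $s_{(b,a+1,1^d)}$ remains.

The case $j=1$ of (iii) is trivial. For $j\ge2$ we conjugate all partitions, and have to compute $s_{(p+1,1^{j-1})}h_r-s_{(r,1^{j-1})}h_{p+1}$. The upper limits in (\ref{pieri}) are now $(r+1,r)$ and $(r,r)$. Only $s_{(p+1,r+1,1^{j-2})}$ remains, and the conjugate of its index is $(j,2^r,1^{p-r})$.
\end{proof}

\section{Our main result}

For a partition $\mu$ and an integer $k\ge1$ we put
\[d_k(\mu)=n(\mu')+k\,n(\mu)+(k-1)|\mu|.\]

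\begin{theo}\label{main}
Let $\mu$ be a partition with $\mu_2\le2$. For every integer $k\ge1$ and every partition $\la$ we have
\[\frac{\langle J_\mu(q,q^k),s_\la\rangle}{(1-q)^{|\mu|}}\in\U_{d_k(\mu)}.\]
In particular Haglund's conjecture holds for $\mu$, and the coefficients are symmetric and unimodal.
\end{theo}

We shall deduce this from an explicit formula. Let $m\ge1$. By triangularity, the $J_\rho$ with $\rho_1\le m$ and the $s_\kappa$ with $\kappa_1\le m$ span the same space over $\mathbf Q(q,t)$. We define a linear map $K_m$ on this space by
\[K_m\,J_\rho=J_{(m,\rho)}.\]
Thus $J_\mu=K_{\mu_1}K_{\mu_2}\cdots K_{\mu_l}\,1$ for $\mu=(\mu_1,\ldots,\mu_l)$. If $\mu_2\le2$, each operator in this product is applied to a combination of Schur functions with at most two columns.

\begin{theo}\label{formula}
(i) For $m\ge1$ and $p\ge0$ we have
\[K_m\,e_p=(q;q)_{m-1}\sum_{j=1}^m(1-t^{j+p})\,s_{(j,1^p)}\,h_{m-j}[Y_1].\]

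(ii) Let $m\ge2$, and let $\kappa$ have two columns, of lengths $p\ge r\ge1$. Then
\begin{multline*}
\frac{K_m\,s_\kappa}{(q;q)_{m-2}}=(1-q^{m-1}t^r)\sum_{j=2}^m(1-t^{j+p})\,s_{(j,\kappa)}\,h_{m-j}[Y_1]\\
+(t^r-t^{p+1})\,e_{p+1}\sum_{\substack{0\le a<b\\a+b\le m-1}}(t^aq^b-q^at^b)\,s_{(b,a+1,1^{r-1})}\,h_{m-1-a-b}[Y_2].
\end{multline*}
\end{theo}

Since $J_{(1^p)}=(t;t)_p\,e_p$, part (i) already gives the polynomial of any hook.

\begin{coro}
For $m\ge1$ and $p\ge0$ we have
\[J_{(m,1^p)}=(q;q)_{m-1}(t;t)_p\sum_{j=1}^m(1-t^{j+p})\,s_{(j,1^p)}\,h_{m-j}\left[\frac{q-t}{1-q}\,X\right].\]
\end{coro}

\emph{Example.} For $m=2$ and $\kappa=(2)$, part (ii) reads
\[K_2\,s_{(2)}=(1-qt)(1-t^3)\,s_{(2,2)}+(t-t^2)(q-t)\,e_2^2 .\]
The coefficient of $s_{(2,2)}$ is $(1-t^2)(1-qt^2)=c_{(2,2)}/c_{(2)}$, as it must be.

\section{Adding a row}

The following determinant is a form of the raising operators of Kirillov and Noumi \cite{KN}; see also \cite{KaN} for operators of row type and \cite{LLM} for determinantal expressions. We claim no novelty for it, and include a proof for completeness.

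\begin{lem}\label{det}
For every partition $\kappa$ with $\kappa_1\le m$ we have
\[K_m\,s_\kappa=\det\left[\bigl(1-q^{m-i}\,t^{\kappa'_j+1+i-j}\bigr)\,e_{\kappa'_j+1+i-j}\right]_{1\le i,j\le m}.\]
\end{lem}
\begin{proof}
Let $y=(y_1,\ldots,y_m)$ and $E(z)=\sum_ne_nz^n$. The two dual Cauchy formulas (\cite{Ma}, I (4.3$'$) and VI (5.4)) give
\begin{equation}\label{dual}
\prod_{j=1}^mE(y_j)=\sum_{\kappa_1\le m}s_\kappa(X)\,s_{\kappa'}(y)=\sum_{\mu_1\le m}P_\mu(X;q,t)\,P_{\mu'}(y;t,q).
\end{equation}
Let $\delta=(m-1,\ldots,1,0)$ and $\Delta=\prod_{i<j}(y_i-y_j)$. Let $T_j$ be the substitution $y_j\mapsto ty_j$. The Macdonald operator
\[D=\Delta^{-1}\sum_{w\in S_m}\varepsilon(w)\,y^{w\delta}\prod_{j=1}^m\bigl(1-q^{(w\delta)_j}T_j\bigr)\]
has $P_\nu(y;t,q)$ as an eigenfunction, with eigenvalue $\prod_j(1-q^{m-j}t^{\nu_j})$ (\cite{Ma}, VI (3.2) and (4.15)).

For $\nu=\mu'$ this eigenvalue is zero if $\mu_1<m$. If $\mu=(m,\rho)$, it is the contribution $c_\mu/c_\rho$ of the first row to $c_\mu$, and moreover $P_{\mu'}(y;t,q)=y_1\cdots y_m\,P_{\rho'}(y;t,q)$. Since $(c_\mu/c_\rho)P_\mu=K_mP_\rho$, we obtain
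\[D\prod_jE(y_j)=y_1\cdots y_m\sum_{\rho_1\le m}(K_mP_\rho)\,P_{\rho'}(y;t,q).\]
By (\ref{dual}) the right-hand side equals
\[y_1\cdots y_m\sum_{\kappa_1\le m}(K_ms_\kappa)\,s_{\kappa'}(y).\]

On the other hand, the definition of $D$ gives
\begin{align*}
D\prod_jE(y_j)&=\Delta^{-1}\det\Bigl[\,\sum_n(1-q^{m-i}t^n)\,e_n\,y_j^{m-i+n}\Bigr]\\
&=\sum_\nu s_\nu(y)\,\det\left[(1-q^{m-i}t^{\nu_j+i-j})\,e_{\nu_j+i-j}\right],
\end{align*}
the second line being the Cauchy--Binet formula. It remains to compare the coefficients of $s_\nu(y)$ for $\nu_j=\kappa'_j+1$.
\end{proof}

\section{Proof of Theorem \ref{formula}}

The case $m=1$ of (i) is the $1\times1$ case of Proposition \ref{det}. We assume $m\ge2$ and $\kappa'=(p,r)$, where $r=0$ is allowed for the moment.

We label row $i$ of the determinant by $u=m-i$, and column $j$ by $n=\kappa'_j+m+1-j$. The entries are then
\[M_{u,n}=(1-q^ut^{n-u})\,e_{n-u}.\]
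The row labels are $m-1,\ldots,1,0$ and the column labels are
\[m+p,\quad m+r-1,\quad m-2,\quad m-3,\ \ldots,\ 1 .\]

As $g_0=1$, the determinant is unchanged if its last row is replaced by
\[R_n=\sum_{u=0}^{m-1}(-1)^ug_u\,M_{u,n}.\]
By (\ref{s1}) we have
\[R_n=\sum_{i=0}^{m-1}(-1)^i(1-t^{n-i})\,h_i[Y_1]\sum_{v=0}^{m-i-1}(-1)^vh_v\,e_{n-i-v}.\]
The term $i=n$, if present, is killed by the factor $1-t^{n-i}$. For the other terms we use Proposition \ref{hooks} (i), with $j=m-i$ and $N=n-i$. We find that $R_n=0$ for $n<m$, and that $R_{m+s}=(-1)^{m-1}H_s$ for $s\ge0$, where
\[H_s=\sum_{j=1}^m(1-t^{j+s})\,s_{(j,1^s)}\,h_{m-j}[Y_1].\]
We also put $H_{-1}=0$.

The first and last rows now vanish outside the first two columns. The remaining rows and columns form a triangular matrix with diagonal $1-q^{m-2},\ldots,1-q$. Moving the last row to second position contributes $(-1)^{m-2}$. Therefore
\begin{equation}\label{two}
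\frac{K_m\,s_\kappa}{(q;q)_{m-2}}=(1-q^{m-1}t^r)\,e_r\,H_p-(1-q^{m-1}t^{p+1})\,e_{p+1}\,H_{r-1}.
\end{equation}
For $r=0$ this is part (i).

Assume now $r\ge1$. The right-hand side of (\ref{two}) is
\[\sum_{j=1}^m\bigl(A_j\,s_{(j,1^p)}\,e_r-B_j\,s_{(j,1^{r-1})}\,e_{p+1}\bigr)\,h_{m-j}[Y_1],\]
with
\[A_j=(1-t^{j+p})(1-q^{m-1}t^r),\qquad B_j=(1-t^{j+r-1})(1-q^{m-1}t^{p+1}).\]
Expanding both products gives
\[A_j-B_j=(t^r-t^{p+1})(t^{j-1}-q^{m-1}).\]
We substitute $B_j=A_j-(A_j-B_j)$. By Proposition \ref{hooks} (iii), the terms containing $A_j$ produce the first sum in part (ii). The other terms add up to $(t^r-t^{p+1})\,e_{p+1}\,S$, where
\[S=\sum_{a=0}^{m-1}(t^a-q^{m-1})\,s_{(a+1,1^{r-1})}\,h_{m-1-a}[Y_1].\]

At $t=q^k$ the factor $t^a-q^{m-1}$ changes sign with $a$. This is why the alphabet $Y_2$ is needed. Applying (\ref{s2}) with $N=m-1-a$, we get
\[S=\sum_{\substack{a,b\ge0\\a+b\le m-1}}(t^aq^b-q^at^b)\,s_{(a+1,1^{r-1})}\,h_b\,h_{m-1-a-b}[Y_2].\]
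The scalar factor is antisymmetric in $a$ and $b$, and the last factor is symmetric. For $a<b$, the terms $(a,b)$ and $(b,a)$ therefore combine into
\[(t^aq^b-q^at^b)\bigl(s_{(a+1,1^{r-1})}\,h_b-s_{(b+1,1^{r-1})}\,h_a\bigr)\,h_{m-1-a-b}[Y_2].\]
By Proposition \ref{hooks} (ii), the middle factor is $s_{(b,a+1,1^{r-1})}$. This gives the second sum and proves the theorem.\qed

\section{Positive integer coefficients}

In this section $t=q^k$, with $k$ a positive integer. We use the classical fact that $s_\eta(1,q,\ldots,q^{N-1})$ is symmetric and unimodal, being a character of $SL_2$ up to a power of $q$ (\cite{Ma}, I.8, Example 4). Equivalently,
\begin{equation}\label{dynkin}
s_\eta(q^a,q^{a+1},\ldots,q^b)\in\U_{(a+b)|\eta|}\qquad(0\le a\le b).
\end{equation}

\begin{lem}\label{step}
Let $m\ge1$ and $\kappa_1\le\min(2,m)$. All Schur coefficients of $(1-q)^{-m}K_ms_\kappa$ belong to $\U_d$, with
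\[d=\binom m2-m+k(m+|\kappa|).\]
\end{lem}
\begin{proof}
We have $Y_1=(q+\cdots+q^{k-1})X$. By (\ref{cauchy}) and (\ref{dynkin}), the Schur coefficients of $h_i[Y_1]$ lie in $\U_{ki}$. If $k\ge2$ we have $Y_2=(q^2+\cdots+q^{k-1})X$, and the Schur coefficients of $h_i[Y_2]$ lie in $\U_{(k+1)i}$. Here an empty sum is the zero alphabet. Products of Schur functions are Schur positive, so it suffices to examine the scalar factors in Theorem \ref{formula}.

In part (i), after division by $(1-q)^m$, the term $j$ has the factor $[m-1]!\,[k(j+p)]$. Its Schur coefficients lie in $\U_e$, with
\[e=\binom{m-1}2+\bigl(k(j+p)-1\bigr)+k(m-j)=d .\]

In the first sum of part (ii) the factor is $[m-2]!\,[m-1+kr]\,[k(j+p)]$. This time
\[e=\binom{m-2}2+(m-2+kr)+\bigl(k(j+p)-1\bigr)+k(m-j)=d .\]

The second sum vanishes for $k=1$. For $k\ge2$ we have
\begin{align*}
\frac{t^r-t^{p+1}}{1-q}&=q^{kr}\,[k(p+1-r)]\in\U_{k(p+r+1)-1},\\
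\frac{t^aq^b-q^at^b}{1-q}&=q^{ka+b}\,[(k-1)(b-a)]\in\U_{(k+1)(a+b)-1}.
\end{align*}
Hence the term $(a,b)$ has its Schur coefficients in $\U_e$, with
\[e=\binom{m-2}2+k(p+r+1)+(k+1)(m-1)-2=d .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on the length of $\mu$, starting from $J_\emptyset=1$. Write $\mu=(m,\rho)$. Then $\rho_1\le\min(2,m)$, and the induction hypothesis applies to $\rho$. We have
\[\frac{J_\mu}{(1-q)^{|\mu|}}=\sum_{\kappa_1\le\rho_1}\frac{\langle J_\rho,s_\kappa\rangle}{(1-q)^{|\rho|}}\;\frac{K_m\,s_\kappa}{(1-q)^m}.\]
Since $n(\mu')=n(\rho')+\binom m2$ and $n(\mu)=n(\rho)+|\rho|$, the difference $d_k(\mu)-d_k(\rho)$ is the integer $d$ of Proposition \ref{step}. The assertion follows.
\end{proof}

\section{Jack polynomials}

Let $J^{(\alpha)}_\mu$ be the integral Jack polynomial. Following \cite{AHW} we put
\[\tilde J^{(\alpha)}_\mu=\alpha^{|\mu|}J^{(1/\alpha)}_\mu=\lim_{q\to1}\frac{J_\mu(q,q^\alpha)}{(1-q)^{|\mu|}}.\]
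Alexandersson, Haglund and Wang conjectured that its Schur coefficients are nonnegative combinations of the falling factorials
\[\alpha^{\underline j}=\alpha(\alpha-1)\cdots(\alpha-j+1).\]
They made further conjectures, on a second binomial basis and on real roots, which we do not consider.

\begin{theo}\label{jack}
If $\mu_2\le2$, then for every partition $\la$ we have
\[\langle\tilde J^{(\alpha)}_\mu,s_\la\rangle=\sum_jb_j\,\alpha^{\underline j}\qquad\text{with}\quad b_j\in\mathbf N .\]
\end{theo}
\begin{proof}
Let $\tilde K_m$ be the limit of $(1-q)^{-m}K_m$, with $t=q^\alpha$ and $q\to1$. By Proposition \ref{det} its matrix in the Schur basis has entries in $\mathbf Z[\alpha]$. The falling factorials form a basis of $\mathbf Z[\alpha]$, so the $b_j$ are integers.

Let $\mathcal B$ be the cone of nonnegative combinations of falling factorials. It is closed under products, because
\[\alpha^{\underline i}\,\alpha^{\underline j}=\sum_l\binom il\binom jl\,l!\;\alpha^{\underline{i+j-l}}.\]
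By the induction used for Theorem \ref{main}, it is enough to show that the Schur coefficients of $\tilde K_ms_\kappa$ lie in $\mathcal B$ when $\kappa_1\le\min(2,m)$.

Let $s_\eta(1^z)$ denote the polynomial in $z$ which, at a nonnegative integer $z$, counts the semistandard tableaux of shape $\eta$ with entries at most $z$. Sorting the tableaux by their set of entries shows that it is a nonnegative combination of the $z^{\underline j}$.

In the limit, the coefficient of $s_\eta$ in (\ref{cauchy}) becomes $s_\eta(1^{\alpha-i})$. By Theorem \ref{formula}, each Schur coefficient of $\tilde K_ms_\kappa$ is then a nonnegative combination of the polynomials
\[\alpha\,s_\eta(1^{\alpha-1}),\qquad (m-1+r\alpha)\,\alpha\,s_\eta(1^{\alpha-1}),\qquad \alpha(\alpha-1)\,s_\eta(1^{\alpha-2}).\]
They all belong to $\mathcal B$, since $\alpha\,(\alpha-1)^{\underline j}=\alpha^{\underline{j+1}}$ and $\alpha(\alpha-1)\,(\alpha-2)^{\underline j}=\alpha^{\underline{j+2}}$.
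\end{proof}

\section{Two rows}

At $t=q^2$ we can allow a second row of any length. Let $N^\la_{ij}$ be the multiplicity of the irreducible representation of $Sp_4$ with highest weight $(i,j)$, $i\ge j\ge0$, in the irreducible representation $\la$ of $GL_4$. It is zero if $\la$ has more than four parts.

\begin{theo}\label{rows}
Let $\mu=(a,b)$ with $a\ge b\ge1$, and put $n=a-b$. For every partition $\la$ of $a+b$ we have
\[\frac{\langle J_\mu(q,q^2),s_\la\rangle}{(1-q)^{a+b}}=[b]!\,[n]!\prod_{l=n+4}^{a+2}[l]\sum_{i-j\le n\le i+j}N^\la_{ij}\;q^{a-i}\,[i+j+3]\,[i-j+1].\]
This polynomial belongs to $\U_{d_2(\mu)}$. In particular Haglund's conjecture holds for $k=2$ and all partitions with two rows.
\end{theo}
\begin{proof}
For $t=q^2$ and any alphabet $Z$, the Cauchy formulas give
\[\sum_\mu Q_\mu(X)\,P_\mu(Z)=\sum_\la s_\la(X)\,s_\la[(1+q)Z].\]
Thus $\langle Q_\mu,s_\la\rangle$ is the coefficient of $P_\mu(Z)$ in $s_\la[(1+q)Z]$. We take $Z=y+y^{-1}$. Then $P_\mu(Z)=P_{(n)}(Z)$, and the polynomials $P_{(n)}(Z)$, $n\ge0$, are linearly independent.

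Put $v=q^{1/2}$ and
\[\{l\}=\frac{v^l-v^{-l}}{v-v^{-1}},\qquad U_l=\frac{y^l-y^{-l}}{y-y^{-1}}.\]
The alphabet $v^{-1}(1+q)Z$ consists of $vy$, $y/v$ and their inverses. It is the spectrum of an element of $Sp_4$. Let $\chi_{ij}$ be the value of the irreducible character $(i,j)$ at this element. We have
\begin{equation}\label{branch}
s_\la[(1+q)Z]=v^{|\la|}\sum_{i,j}N^\la_{ij}\,\chi_{ij}.
\end{equation}

Put $S=i+j+3$ and $T=i-j+1$. The Weyl numerator of $\chi_{ij}$ is
\[\begin{vmatrix}(vy)^{i+2}-(vy)^{-i-2}&(y/v)^{i+2}-(y/v)^{-i-2}\\(vy)^{j+1}-(vy)^{-j-1}&(y/v)^{j+1}-(y/v)^{-j-1}\end{vmatrix},\]
which expands to $(y^S-y^{-S})(v^T-v^{-T})-(y^T-y^{-T})(v^S-v^{-S})$. The Weyl character formula therefore gives
\begin{equation}\label{weyl}
\frac{\chi_{ij}}{\{S\}\{T\}}=\frac1{U_3-\{3\}}\left(\frac{U_S}{\{S\}}-\frac{U_T}{\{T\}}\right).
\end{equation}

The symmetric powers of $\mathbf C^4$ are irreducible for $Sp_4$. Hence
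\[\chi_{l0}=v^{-l}g_l(Z)=v^{-l}\,\frac{(q^2;q)_l}{(q;q)_l}\,P_{(l)}(Z)=\{l+1\}\,P_{(l)}(Z).\]
For the weight $(l,0)$ we have $S=l+3$ and $T=l+1$. Summing (\ref{weyl}) over these weights, for $l=i-j,\,i-j+2,\ldots,i+j$, the right-hand sides telescope. We obtain
\[\chi_{ij}=\{i+j+3\}\{i-j+1\}\sum_{\substack{i-j\le l\le i+j\\l\equiv i+j\ (\mathrm{mod}\ 2)}}\frac{P_{(l)}(Z)}{\{l+3\}}.\]
If $N^\la_{ij}\neq0$, then $i+j\equiv|\la|\equiv n$ modulo 2. Substituting in (\ref{branch}) and using $\{l\}=v^{1-l}[l]$, we get
\[\langle Q_\mu,s_\la\rangle=\frac1{[n+3]}\sum_{i-j\le n\le i+j}N^\la_{ij}\;q^{a-i}\,[i+j+3]\,[i-j+1].\]
The formula follows, since
\[\frac{c'_\mu}{(1-q)^{a+b}}=[b]!\,[n]!\,[n+3][n+4]\cdots[a+2].\]

If $\la_1>a$, the coefficient is zero by triangularity. Otherwise $N^\la_{ij}\ne0$ forces $i\le\la_1\le a$, and each term of the sum lies in $\U_{2a+2}$. Finally
\[2a+2+\binom b2+\binom n2+\sum_{l=n+4}^{a+2}(l-1)=\binom a2+\binom b2+a+3b=d_2(\mu).\]
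The case of one row is contained in Theorem \ref{main}.
\end{proof}

\emph{Example.} Take $\mu=\la=(2,1)$. The representation $(2,1)$ of $GL_4$ restricts to $(2,1)\oplus(1,0)$. The theorem gives $[6][2]+q[4][2]=[2]^2[5]$, which is $c_\mu/(1-q)^3$ at $t=q^2$.

\section{Three columns}

Haglund's conjecture would follow in general if the first assertion of Proposition \ref{step}, that the coefficients are nonnegative, held for every $\kappa$ with $\kappa_1\le m$. It fails for the smallest partition with three columns. By Proposition \ref{det}, in the notation of Section 8,
\[\tilde K_3\,s_{(3)}=\begin{vmatrix}(2+2\alpha)\,e_2&(2+\alpha)\,e_1&2\\(1+3\alpha)\,e_3&(1+2\alpha)\,e_2&(1+\alpha)\,e_1\\4\alpha\,e_4&3\alpha\,e_3&2\alpha\,e_2\end{vmatrix}.\]
The function $s_{(2,1^4)}$ occurs twice in each of $e_2^3$, $e_3e_2e_1$, $e_4e_1^2$, and once in each of $e_3^2$, $e_4e_2$. Expanding the determinant, we find
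\[\langle\tilde K_3\,s_{(3)},\,s_{(2,1^4)}\rangle=-2\alpha(\alpha-1),\]
which is negative for $\alpha>1$.

This does not contradict the conjecture. In $\tilde J_{(3,3)}=\tilde K_3\tilde J_{(3)}$ the negative term is offset by the contributions of $s_{(2,1)}$ and $s_{(1,1,1)}$. An induction on rows which goes beyond two columns must therefore use inequalities between the Schur coefficients of $J_\rho$, and not only their signs.

\end{document}
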